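# VACUUM POLARISATION ON THE BRANE AT ALL RADII FOR A BLACK HOLE IN MANY DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain an explicit formula for the vacuum polarisation of a massless, conformally coupled scalar field on the brane of a $d$-dimensional Schwarzschild–Tangherlini black hole at temperature $T$. It holds from the horizon to infinity with a uniform, sharp error $O(T^2/d)$. For each fixed $d$ we also find the large-radius expansion and the sign of the static contribution.

## 1. Vacuum Polarisation and the Number of Dimensions

The vacuum polarisation (VP) $\langle\phi^2\rangle$ is the simplest renormalised observable of a quantum field near a black hole, and it is the usual starting point for a study of the stress energy tensor. On the Schwarzschild metric it is known exactly on the horizon [1], and elsewhere it stays close to Page's analytic approximation [2,3].

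Hewitt and Winstanley [4] computed the VP numerically on the brane for bulk dimensions $4\le d\le11$. They saw the analytic approximation deteriorate with $d$, and they expected negative values at larger $d$. Breen, Hewitt, Ottewill and Winstanley [5] then found the horizon value exactly for every $d$, and the static modes in hypergeometric form. Their results off the horizon are numerical, as are the bulk calculations of Ref. [6]. Exact formulae at all radii exist for some other spacetimes, such as subtracted geometries [7], but to our knowledge not for this one.

We determine the VP throughout the exterior, with an error that is uniform in both radius and dimension (Theorem 1). We also prove two results for each individual dimension (Theorems 2 and 3). The limiting geometry that we use comes from Emparan, Grumiller and Tanabe [8].

## 2. The Brane Geometry

In the ADD model [9], the metric induced on the brane by a Schwarzschild–Tangherlini black hole is

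$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-(r_h/r)^n,\qquad n=d-3,$$

and the temperature is $T=n/(4\pi r_h)$. The Hartle–Hawking state is given by the decaying Green's function $G$ of $P=-\nabla^2+R/6$ on the smooth Euclidean section. We renormalise as in Refs. [5,10]:

$$\langle\phi^2\rangle(p)=\lim_{p'\to p}\,[G-H](p,p'),\qquad H=\frac{\Delta^{1/2}}{4\pi^2\rho^2}.\tag{1}$$

Here $\rho$ is geodesic distance and $\Delta$ is the van Vleck determinant. The analytic approximation of Refs. [4,5] is

$$\langle\phi^2\rangle_{\rm an}=\frac{T^2}{12f}-\frac{f'^2}{192\pi^2f}+\frac{f''}{96\pi^2}+\frac{f'}{48\pi^2r}.\tag{2}$$

Until Section 4 we use units in which $T=1/2\pi$. Put

$$\epsilon=1/n,\quad f=\tanh^2z,\quad a=\tanh z,\quad x=1-f,\quad \lambda=r/r_h=\cosh^{2\epsilon}z .$$

Then $r_h=1/(2\epsilon)$. The Euclidean section $M_\epsilon$ has

$$g=a^2d\theta^2+\lambda^2(dz^2+r_h^2d\Omega^2),\qquad R=4(1-\epsilon)(1-2\epsilon)\,x/\lambda^2\ge0,\tag{3}$$

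where $\theta$ has period $2\pi$. We define $M_0$ by setting $\epsilon=0$ and replacing the sphere by a plane. It is the product of the cigar of Ref. [8] with $\mathbb R^2$.

A superscript $0$ denotes the average over $\theta$, and $\perp$ denotes the remainder. Let $p_b$ be displaced from $p$ by arc length $b$ along the sphere or plane. We split the VP as

$$\langle\phi^2\rangle=S+N,\qquad S=\lim_{b\to0}\Big[G^0(p,p_b)-\frac1{8\pi^2ab}\Big].\tag{4}$$

The static part $S$ is the zero-frequency term of the numeric component in Ref. [5], Eq. (2.21b). On the horizon, $S$ and $N$ are defined by continuity. Constants $C$ are independent of $\epsilon$ and position unless we say that $d$ is fixed.

## 3. Calculation on the Brane

### 3.1 The static part

Write a static mode of angular momentum $l$ as $(a\lambda)^{-1/2}\chi(z)$. The field equation becomes

$$-\chi''+(q^2+U)\chi=0,\qquad q=q_l=(2l+1)\epsilon,\qquad U=-\frac1{4\sinh^2z}-\frac{1-4\epsilon^2}{12\cosh^2z}.$$

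Let $\gamma_U(q)$ be the diagonal of the Green's function of this equation, with the regular condition $\chi\sim z^{1/2}$ at $z=0$. Set $\nu_\epsilon=\sqrt{(1-\epsilon^2)/3}$ and $A_\pm=(1+q\pm\nu_\epsilon)/2$. The static modes of Ref. [5] give

$$\gamma_U=a\,\frac{\Gamma(A_+)\Gamma(A_-)}{2\Gamma(1+q)}\,x^qF(A_+,A_-;1;f)\,F(A_+,A_-;1+q;x).\tag{5}$$

Since $\sum_l P_l(\cos\Theta)=1/(2\sin\frac\Theta2)$, definition (4) reads

$$S_\epsilon=\frac1{4\pi^2a\lambda}\sum_{l\ge0}2\epsilon\,\big[q_l\gamma_U(q_l)-\tfrac12\big].\tag{6}$$

The summand is $O(q^{-2})$. For $\epsilon=0$ the sum $\sum2\epsilon$ is replaced by $\int_0^\infty dq$.

**Lemma 1.** *We have $S=0$ for $d=4,5$. For $0\le\epsilon<\frac12$, $S_\epsilon<0$ everywhere, including the horizon. For $\epsilon\le\frac12$,*

$$|S_\epsilon(z)-S_0(z)|\le C\epsilon,\qquad |S_0(z)|\le C/(1+z).$$

*On the horizon, $S_\epsilon-S_0=O(\epsilon^2\ln\epsilon^{-1})$ and*

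$$4\pi^2S_0(0)=\Phi_0:=\int_0^\infty\Big[\frac{\cosh(w/\sqrt3)}{\sinh w}-\frac1w\Big]\frac{dw}{w^2}.\tag{7}$$

*Proof.* **A reference potential.** Let $W=-\epsilon^2/\sinh^2\zeta$, where $\zeta=2\epsilon z$. Its Green's function satisfies
$$2q_l\gamma_W=(2l+1)\sinh\zeta\,P_l(\cosh\zeta)Q_l(\cosh\zeta).$$
Copson's closed form for the static Schwarzschild potential [11] gives

$$\sum_l(2q_l\gamma_W-1)P_l(\cos\Theta)=\frac1{2\sin\frac\Theta2}\Big[\frac{\sinh\zeta}{(\sinh^2\zeta+\sin^2\frac\Theta2)^{1/2}}-1\Big].$$

This tends to zero with $\Theta$, so the sum in (6) vanishes when $U$ is replaced by $W$. For $\epsilon=0$ we have $W=-1/(4z^2)$ and $\gamma_W=zI_0(qz)K_0(qz)$. The same conclusion then follows from
$$\int_0^\infty qI_0(qz)K_0(qz)J_0(qb)\,dq=b^{-1}(b^2+4z^2)^{-1/2}.$$

**Comparison of the potentials.** Put $\eta=4\epsilon^2$ and $\omega(\eta)=\eta/\sinh^2(\sqrt\eta z)$. The difference $V_\epsilon=U-W$ is given by

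$$4V_\epsilon=\omega(\eta)-\omega(1)-\frac{1-\eta}{3\cosh^2z}.$$

It vanishes for $\eta=4$ and $\eta=1$, which proves $S=0$ for $d=4,5$.

The function $\omega=z^{-2}\prod_{i\ge1}(1+\eta z^2/\pi^2i^2)^{-2}$ is decreasing and convex in $\eta$. For $\eta<1$, therefore,

$$\omega(\eta)-\omega(1)\ge(1-\eta)\frac{z\coth z-1}{\sinh^2z}>\frac{1-\eta}{3\cosh^2z}.$$

The last step uses $z=\operatorname{artanh}a>a+a^3/3$. Hence $V_\epsilon>0$.

Convexity and the expansion $\omega=z^{-2}-\eta/3+O(\eta^2z^2)$ also give

$$0\le u:=W+\frac1{4z^2}\le\frac{\epsilon^2}3,\qquad V_0\le C\min(1,z^2),\qquad |V_\epsilon-V_0|\le C\epsilon^2\min(1,z^2).\tag{8}$$

**Heat kernels.** The diagonal heat kernel of $-\partial_z^2-1/(4z^2)$ is
$$B_t=(z/2t)\,e^{-z^2/2t}I_0(z^2/2t).$$
Subtract the reference sum from (6) and apply the Feynman–Kac formula to get

$$4\pi^2\lambda S_\epsilon=-\int_0^\infty Z_\epsilon(t)\,\frac{B_t}a\,X_\epsilon(t)\,dt,\qquad X_\epsilon=\mathbb E\Big[e^{-\int_0^tu}\big(1-e^{-\int_0^tV_\epsilon}\big)\Big].\tag{9}$$

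The expectation is over the two-dimensional Bessel bridge from $z$ to $z$. The weights are $Z_\epsilon=\sum_l2\epsilon q_le^{-tq_l^2}$ and $Z_0=1/(2t)$. Every factor in the integrand is positive, and $B_t/a\to1/(2t)$ at the horizon. Thus $S_\epsilon<0$.

Let $\mu=\min(1,t+z^2)$. The mean square radius of the bridge is at most $C(t+z^2)$, so (8) implies

$$X_0\le\min(1,Ct\mu),\qquad |X_\epsilon-X_0|\le\min(1,C\epsilon^2t\mu).$$

We also have $B_t/a\le C(t\mu)^{-1/2}$. Euler–Maclaurin summation gives $|Z_\epsilon-Z_0|\le C\min(\epsilon^2,t^{-1})$. Inserting these bounds in (9),

$$|\lambda S_\epsilon-S_0|\le C\int_0^\infty t^{-1/2}\min(\epsilon^2,t^{-1})\,dt\le C\epsilon .$$

On the horizon the factor $t^{-1/2}$ improves to $t^{-1}$ for $t\ge1$, which gives $O(\epsilon^2\ln\epsilon^{-1})$.

The same bounds show that $S_0$ is bounded. Since $U\le0$, the heat kernel of $U$ exceeds the free Dirichlet kernel $(4\pi t)^{-1/2}(1-e^{-z^2/t})$. It follows that $B_tX_0\le Ct^{-1/2}\min(1,t/z^2)$, and hence $|S_0|\le C/(1+z)$. Together with $0\le1-\lambda^{-1}\le2\epsilon z$, this proves $|S_\epsilon-S_0|\le C\epsilon$.

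**The horizon value.** The bounds above allow us to take $z\to0$ under the integrals. For $\epsilon=0$, (5) gives

$$\frac{\gamma_U-\gamma_W}a\to\ln\frac q2-\frac{\psi(A_+)+\psi(A_-)}2=\int_0^\infty e^{-qw}\Big[\frac{\cosh\nu_0w}{\sinh w}-\frac1w\Big]dw,$$

where $\psi$ is the digamma function. Integration against $q\,dq$ yields (7). ∎

### 3.2 The remaining part

We show that $N$ depends on the geometry only near $p$, up to exponentially small terms.

Let $h$ be $H(p,\cdot)$ multiplied by a fixed smooth cut-off in $\rho$, supported in a small ball and equal to one near $p$. Define $j$ by $Ph=\delta_p-j$. Near $p$, the transport equation for $\Delta^{1/2}$ gives $j=-(P\Delta^{1/2})/(4\pi^2\rho^2)$. Conformal coupling makes the numerator vanish at $p$, so $j=O(\rho^{-1})$. Thus $j\in L^3$ and $h\in L^{3/2}$.

Since $G(p,\cdot)=h+P^{-1}j$,

$$\langle\phi^2\rangle=(P^{-1}j)(p)=(h,j)+(j,P^{-1}j).$$

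The same argument applied to $G^0=h^0+P^{-1}j^0$ gives

$$S=\ell+(h,j^0)+(j^0,P^{-1}j^0),$$

where $\ell$ is the limit in (4) with $h^0$ in place of $G^0$.

To evaluate $\ell$, let $\mathcal R_\theta$ denote rotation in Euclidean time and put $c=2a\sin(\theta/2)$. The squared distance from $p$ to $\mathcal R_\theta p_b$ is even in $\theta$ and in $b$, so it equals $c^2+b^2+O((c^2+b^2)^2)$. The $\theta$-average of $(c^2+b^2)^{-1}$ is $b^{-1}(b^2+4a^2)^{-1/2}$. Dominated convergence now gives

$$N=(h,j^\perp)+(j^\perp,P^{-1}j^\perp)-\ell,\qquad \ell=\int_{-\pi}^\pi\Big[h(\mathcal R_\theta p)-\frac1{4\pi^2c^2}\Big]\frac{d\theta}{2\pi}.\tag{10}$$

**Lemma 2.** *There are an integer $k$ and a constant $\delta_0>0$ with the following property. Let $(M',g')$ be $M_0$, or a flat $S^1\times\mathbb R^3$ with $\frac12\le a\le1$. Let $D$ be the distance in $M'$ from the $\theta$-orbit of a point $p$. Suppose that the region $D\le L$, with $L\ge2$, is identified with a region of some $M_\epsilon$. Suppose the identification preserves $\theta$, the value $a(p)$, and isothermal coordinates near any horizon. If*

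$$|g-g'|+|R-R'|\le\delta(1+D)^2,\qquad \|g-g'\|_{C^k(D\le1)}\le\delta,\qquad \delta(1+L)^2\le\delta_0,$$

*then $|N(p)-N'(p)|\le C(\delta+e^{-L/2})$.*

*Proof.* **Local terms.** The spaces $M'$ have uniformly bounded geometry, and $\rho^2$ and $\Delta$ depend smoothly on the metric in a small ball. Therefore $h-h'=O(\delta\rho^{-2})$ and $j-j'=O(\delta\rho^{-1})$. The first term of (10) consequently changes by $O(\delta)$.

So does $\ell$, provided that $\rho^2=c^2+O(c^4)$ along the orbit, with a remainder that is Lipschitz in the metric uniformly as $a\to0$. To check this, note that the $(z,\theta)$ surface is totally geodesic. Write its metric near the horizon as $\Omega(|X|^2)\,dX^2$, with $X\in\mathbb R^2$. Symmetry of $\rho^2$ in its two points gives

$$\rho^2=\Omega(|\bar X|^2)\,|X-X'|^2+O(|X-X'|^4),$$

where $\bar X$ is the coordinate midpoint. On an orbit, $|\bar X|^2=|X|^2-|X-X'|^2/4$ and $c^2=\Omega(|X|^2)|X-X'|^2$. The claim follows, because the Taylor remainders are Lipschitz in $\Omega\in C^k$.

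**The non-local term.** Let $Q(v)=\int(|\nabla v|^2+Rv^2/6)$. The middle term of (10) is the maximum of $2(j^\perp,v)-Q(v)$ over functions $v$ of zero $\theta$-average. For such functions,
$$Q(v)\ge\int v^2/a^2\ge\int v^2.$$

We apply Agmon's argument [12] to the maximiser $v$ in either space. Let $w=e^{\tilde D/2}$, truncated at a large value, where $\tilde D$ is the distance from the orbit in that space. Then

$$Q(wv)=(j^\perp,w^2v)+\int|\nabla w|^2v^2\le C\|wv\|_2+\tfrac14\|wv\|_2^2 .$$

Hence $\int e^{\tilde D}(|\nabla v|^2+v^2)\le C$. On the common region, $\tilde D\ge D/2$.

Cut $v$ off between $D=L-1$ and $D=L$, and use it as a trial function in the other space. The cut-off changes the functional by $O(e^{-L/2})$. The changes of metric, potential and source alter it by $O(\delta)$, because the exponential weight dominates $(1+D)^2$. Exchanging the two spaces gives the opposite inequality. ∎

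**Lemma 3.**

1. *For sufficiently small $\epsilon$, $|N_\epsilon(z)-N_0(z)|\le C\epsilon$ for all $z\ge0$.*
2. *For fixed $d$, $N=T^2/(12f)+O(r^{-n-1})$ as $r\to\infty$. Also $N_0\to T^2/12$ as $z\to\infty$.*
3. *On the horizon, $N_\epsilon=\epsilon/(12\pi^2)$.*

*Proof.* **Part 1.** Let $p$ lie at $z=z_0$, and put $\sigma=\ln\sinh z$. The $(z,\theta)$ metric is $f(d\theta^2+ds^2)$, where $ds=\lambda\,d\sigma$. Normalise $s$ so that $s=\sigma$ at $p$. Identify each point with the point of the cigar at radius $\bar z$, where $\ln\sinh\bar z=s$. Since $\lambda\ge1$, $z$ lies between $z_0$ and $\bar z$. Identify the sphere through $p$ with the plane by normal coordinates, and take $L$ to be a small multiple of $\epsilon^{-1/2}$.

We have $|\ln(\lambda/\lambda(p))|\le2\epsilon D$, and the sphere has radius at least $1/(2\epsilon)$. So the angular metrics differ by $O(\epsilon D)$.

The $(z,\theta)$ metrics differ by the factor $\tanh^2z/\tanh^2\bar z$. If $\lambda(p)>2$, then $z_0>\ln2/(2\epsilon)$, and this factor differs from one by a quantity exponentially small in $1/\epsilon$.

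If $\lambda(p)\le2$, then $\lambda\le3$ throughout the region, and so $\lambda-1\le6\epsilon z\tanh z$. With $z_-=\min(z_0,\bar z)$,

$$|s-\sigma|=\Big|\int_{z_0}^z(\lambda-1)\coth z\,dz\Big|\le6\epsilon(z_-+D)D .$$

Since $d\ln f/d\sigma=2x$, it follows that

$$\Big|\ln\frac{\tanh^2z}{\tanh^2\bar z}\Big|\le12\epsilon\,\frac{(z_-+D)D}{\cosh^2z_-}\le C\epsilon(1+D)^2 .$$

The bound on $R-R'$ follows from (3) and $x(1-\lambda^{-1})\le\epsilon x\ln(1/x)\le\epsilon$.

The derivative bounds on $D\le1$ follow by differentiating $df/ds=2fx/\lambda$ and $d\lambda/ds=2\epsilon f$. Near the horizon, $s-\sigma$ is a smooth function of $(e^{2\sigma},\epsilon)$ that vanishes at $\epsilon=0$. The bounds therefore hold there in the coordinates $X=e^s(\cos\theta,\sin\theta)$. Lemma 2 now applies with $\delta=C\epsilon$.

**Part 2.** Use Cartesian coordinates with radius $r$, and freeze the metric coefficients at $p$. The result is a flat space in which $S=0$ and $N=T^2/(12f(p))$. Lemma 2 applies with $L=\sqrt r$ and $\delta=O(r^{-n-1})$. On $M_0$, freeze the coefficients in the same way and take $L=z/2$ and $\delta=O(e^{-z})$.

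**Part 3.** As $p$ approaches the horizon, $j^\perp\to0$ in $L^3$, so only $-\ell$ survives in (10). Let $\mathcal K$ be the curvature of the $(z,\theta)$ surface on the horizon. The Ricci curvature along this surface is $\mathcal K-2/r_h$. Hence, to leading order,

$$\rho^2=c^2\big(1+\mathcal Kc^2/12\big),\qquad \Delta^{1/2}=1+(\mathcal K-2/r_h)\,c^2/12 .$$

This gives $-\ell=1/(24\pi^2r_h)=\epsilon/(12\pi^2)$. ∎

### 3.3 The limiting space

On $M_0$ all the modes can be summed. From now on write $\nu=1/\sqrt3$, and define

$$E(\beta)=\int_0^\infty\frac{e^{-\beta\cosh u}\sinh^2u}{u^2+\pi^2}\,du,\qquad J(v)=\int_0^\infty t^2K_\nu(t)\,I_0(vt)\,E\big((1-v)t\big)\,dt .\tag{11}$$

Since $E(\beta)\le Ce^{-\beta}(1+\beta^{-2})$, the integral $J$ converges for $0\le v<1$.

**Lemma 4.** *On $M_0$ we have $\langle\phi^2\rangle=T^2\Phi(f)$, where*

$$\boxed{\ \Phi(f)=(1-f)\Big[\Phi_0+\int_0^fJ(v)\,dv\Big]-\frac f{12}\ }\tag{12}$$

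*Proof.* **Modes.** Separate the points radially, with $z<z'$. In this proof a prime denotes the second point. A mode of frequency $m$ and planar wave number $k$ has the radial operator

$$-a^{-1}\partial_za\,\partial_z+q^2+\frac{m^2}{\sinh^2z}+\frac{1-\nu^2}{\cosh^2z},\qquad q^2=m^2+k^2 .$$

For $m\ge0$, put $A_\pm=(1+m+q\pm\nu)/2$. The Green's function with respect to $a\,dz$ is

$$g_{mq}=\frac{\Gamma(A_+)\Gamma(A_-)}{2\,m!\,\Gamma(1+q)}(ff')^{m/2}(xx')^{q/2}F(A_+,A_-;1+m;f)\,F(A_+,A_-;1+q;x').$$

Bailey's product formula [13] states that

$$g_{mq}=\int_0^\infty K_\nu(t)\,I_m(\alpha)\,I_q(\beta)\,dt,\qquad \alpha=t\sqrt{ff'},\quad \beta=t\sqrt{xx'} .$$

(Termwise integration gives an Appell $F_4$ series, which factorises by Eq. 16.16.6 of Ref. [14].)

We have $4\pi^2G=\sum_m\int_{|m|}^\infty q\,g_{|m|q}\,dq$. All terms are positive, so the sum and the integrals may be interchanged.

**Summation.** The recurrence $2qI_q=\beta(I_{q-1}-I_{q+1})$ makes the $q$ integral telescope:

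$$\int_m^\infty qI_q(\beta)\,dq=\beta Y_m(\beta),\qquad Y_m=\frac12\int_{m-1}^{m+1}I_q\,dq .$$

It remains to find $\mathcal M(\alpha,\beta)=\sum_mI_m(\alpha)Y_{|m|}(\beta)$. Both $I_m$ and $Y_m$ satisfy the recurrence $2\,dy_m/d\beta=y_{m-1}+y_{m+1}$. Every term with $m\ne0$ therefore cancels in

$$(\partial_\alpha-\partial_\beta)\mathcal M=\tfrac12I_0(\alpha)\,(Y_1-Y_{-1})(\beta).$$

Schläfli's integral for $I_q$ gives, for every integer $m$,

$$Y_m=\frac1\pi\int_0^\pi e^{\beta\cos\varphi}\cos m\varphi\,\frac{\sin\varphi}\varphi\,d\varphi+(-1)^m\int_0^\infty\frac{e^{-\beta\cosh u-mu}\sinh u}{u^2+\pi^2}\,du .$$

Hence $Y_1-Y_{-1}=2E$. Integrating along a line of constant $\alpha+\beta$,

$$\mathcal M=Y_0(\alpha+\beta)+\int_0^\alpha I_0(y)\,E(\alpha+\beta-y)\,dy .\tag{13}$$

Put $\sin\xi=\tanh z$ and $\delta=\xi'-\xi$, so that $\alpha+\beta=t\cos\delta$. Then

$$4\pi^2G=\sqrt{xx'}\int_0^\infty tK_\nu(t)\,\mathcal M\,dt .$$

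By dominated convergence, the second term of (13) contributes $x\int_0^fJ(v)\,dv$ at coincidence.

**Renormalisation.** For large $t$,

$$Y_0(t)=\frac{e^t}{\sqrt{2\pi t}}\Big[1-\frac1{24t}+O(t^{-2})\Big],\qquad K_\nu(t)=\sqrt{\frac\pi{2t}}\,e^{-t}\Big[1+\frac1{24t}+O(t^{-2})\Big].$$

The $1/t$ terms cancel, so no logarithm arises. For some constant $C_1$,

$$\int_0^\infty tK_\nu(t)Y_0(t\cos\delta)\,dt=\frac1{2\sqrt{\cos\delta}\,(1-\cos\delta)}+C_1+o(1)=\frac1{\delta^2}+\frac13+C_1+o(1).$$

Using $d\xi/dz=\sqrt x$, and the cigar curvature $2x$, Taylor expansion gives

$$\frac{\sqrt{xx'}}{\delta^2}=\frac1{(z'-z)^2}-\frac x6-\frac f{12}+o(1),\qquad 4\pi^2H=\frac1{(z'-z)^2}+\frac x6+o(1).$$

Substitution in (1) yields (12), with $C_1$ in place of $\Phi_0$. Setting $f=0$ and using (7) and Lemma 3(3) shows that $C_1=\Phi_0$. ∎

## 4. Results

We now restore general units.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $d\ge4$ and every $r\ge r_h$,*

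$$\Big|\frac{\langle\phi^2\rangle(r)}{T^2}-\Phi\big(f(r)\big)\Big|\le\frac Cd ,$$

*where $\Phi$ is given by (7), (11) and (12). The profile satisfies $\Phi(0)=\Phi_0<0$, and $\Phi\to1/12$ as $f\to1$. The rate $1/d$ cannot be improved.*

*Proof.* For large $d$, add the estimates of Lemma 1 and Lemma 3(1), and use Lemma 4. The limiting values of $\Phi$ follow from Lemmas 1 and 3, and they show that $\Phi$ is bounded.

For each of the finitely many remaining $d$, the VP is continuous on $r\ge r_h$. It is bounded at infinity by Lemmas 1 and 3(2). Enlarging $C$ therefore covers these cases.

On the horizon, Lemmas 1 and 3(3) give

$$\langle\phi^2\rangle/T^2=\Phi_0+\frac1{3n}+O(n^{-2}\ln n),$$

which shows that the rate is sharp. ∎

The horizon value is implicit in the formula of Ref. [5]. The new content of Theorem 1 is the profile for all $r>r_h$, together with the uniform error bound. A rough hand quadrature of (7), which no proof uses, gives $\Phi_0\approx-0.032$.

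Since $\Phi$ is continuous, there is a fixed $f_*>0$ such that, for all large $d$, the VP is below $\Phi_0T^2/2<0$ throughout the layer $f\le f_*$. This layer has proper thickness of order $r_h/d$. The negative values anticipated in Ref. [4] thus fill a shell around the horizon.

The approximation (2) equals $T^2[f/12+O(1/d)]$ uniformly in $r$. Its error is therefore

$$\langle\phi^2\rangle-\langle\phi^2\rangle_{\rm an}=T^2\big[\Phi(f)-f/12+O(1/d)\big].$$

Near the horizon this is of the same order as the VP itself, which accounts for the breakdown seen numerically in Ref. [4].

**Theorem 2.** *Fix $d\ge4$. As $r\to\infty$,*

$$\langle\phi^2\rangle=\frac{T^2}{12f}-\frac T{4\pi r_h}\sum_{2l+1<n}c_l\Big(\frac{r_h}r\Big)^{2l+2}+O(r^{-n-1}\ln r),$$

*where, with $q=(2l+1)/n$ and $\nu_\epsilon=\sqrt{(1-n^{-2})/3}$,*

$$c_l=\frac{\Gamma(1-q)\,\Gamma\big(\frac{1+q+\nu_\epsilon}2\big)\,\Gamma\big(\frac{1+q-\nu_\epsilon}2\big)}{\Gamma(1+q)\,\Gamma\big(\frac{1-q+\nu_\epsilon}2\big)\,\Gamma\big(\frac{1-q-\nu_\epsilon}2\big)} .$$

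*For every $d\ge6$ we have $c_0>0$.*

*Proof.* For $d=4$ the sum is empty, and for $d=5$ we have $c_0=0$. In both cases $S=0$, and Lemma 3(2) gives the result.

Let $d\ge6$. For $q_l<1$, the hypergeometric connection formula applied to (5) gives
$$2q\gamma_U-1=-c_lx^q+O(x).$$
For $q_l=1$, its logarithmic form gives $2q\gamma_U-1=O(x\ln x)$.

For $q_l>1$, compare with the free Dirichlet Green's function $\gamma_{\rm Dir}$, whose diagonal is $(1-e^{-2qz})/(2q)$. Since $-1/(4z^2)\le U\le0$, the kernel $\gamma_U(z,z')$ is at most $\sqrt{zz'}\,I_0(qz_<)K_0(qz_>)$. For $z\ge2$, the resolvent identity then gives

$$0\le\gamma_U-\gamma_{\rm Dir}\le\frac C{q^2}\int_0^\infty e^{-2q|z-z'|}\min(1,qz')^{3/2}\,|U(z')|\,dz'\le\frac{Ce^{-2z}}{q^3}.$$

Here we used $|U(z')|\le C(1+z'^{-2})e^{-2z'}$, and the last constant depends on $d$. These modes therefore contribute $O(x)$ in total to the sum in (6).

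Now use $x^{q_l}=\lambda^{-2l-1}$ in (6), and add Lemma 3(2). Finally, $\epsilon+\nu_\epsilon<1$ exactly when $n>2$. In that case every Gamma function in $c_0$ has a positive argument. ∎

For every $d\ge6$, the VP thus approaches $T^2/12$ from below, with leading correction $-c_0Tr_h/(4\pi r^2)$. The approximation (2) approaches it from above, with a correction of order $r^{3-d}$. It has the wrong sign and the wrong power, so its failure is not confined to the neighbourhood of the horizon. As $d\to\infty$ each $c_l$ tends to one, which is the value for a Dirichlet sphere of radius $r_h$ in flat space.

**Theorem 3.** *The zero-frequency term $S$ of the numeric component vanishes identically for $d=4$ and $d=5$. For every $d\ge6$, it is strictly negative at every $r\ge r_h$.*

*Proof.* This is the first assertion of Lemma 1. ∎

The vanishing for $d=4$ is a known consequence of Copson's solution [11]. The new statement is the strict inequality for all $d\ge6$ and all radii.

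These results use the prescription (1). A finite renormalisation proportional to $R$ would add a multiple of $1-f$ to $\Phi$, and it could change the sign on the horizon. It would not affect Theorem 2, Theorem 3 or the rate in Theorem 1.

## 5. Further Investigation

We have not evaluated the constant in Theorem 1, so that theorem does not replace numerical work at any particular small $d$. We have also not proved that $\Phi$ is monotone, which would imply that the limiting profile changes sign only once.

The next quantity to study is the stress energy tensor on the brane. It requires two derivatives of the Green's function, and the summation (13) offers a starting point. The bulk VP is a harder problem, because the number of subtraction terms grows with $d$.
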